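\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Schur-positivity among equitable ribbons]{Short proofs for Schur-positivity among equitable ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tom and van Willigenburg determined when the ribbons with a given number of rows of lengths $a$ and $(a+1)$ form a chain in the Schur-positivity order, and found the order in each case. This confirmed a conjecture of McNamara and Pylyavskyy for these chains. We give a short proof of their theorem that needs only one exchange of tails and the Pieri rule.

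We also give short proofs of their two necessary conditions for Schur-positivity, and of their theorem on minimal elements. All results hold for every $a\geq 1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Schur functions are the characters of the irreducible polynomial representations of the general linear group, so a difference of two characters is again a character exactly when it is Schur-positive. No general criterion is known even for a difference of two skew Schur functions, although many families have been treated, for example in \cite{KWvW,LPP,Tom}. McNamara and Pylyavskyy conjectured that the connected skew shapes that are maximal in the resulting order are certain ribbons lying along the diagonal of a rectangle \cite[Conjecture 1.3]{MvW}, and McNamara and van Willigenburg showed that the row lengths of a maximal shape differ by at most one \cite{MvW}. Tom and van Willigenburg \cite{TvW} then studied the ribbons with $n$ rows of length $(a+1)$ and $m$ rows of length $a$. They described every case in which these form a chain, gave two necessary conditions for one such ribbon to exceed another, and identified a minimal element.

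In this paper we prove these four results again, by simpler means. The description of the chains in \cite{TvW} uses the inequality of Lam, Postnikov and Pylyavskyy \cite{LPP}, the classification of equal ribbon Schur functions \cite{BTvW}, and a case-by-case construction of restricted Littlewood-Richardson tableaux. We need none of these. All but three of the differences in question turn out to be single skew Schur functions, and the other three follow from one identity and the Pieri rule. The necessary condition on the spacing of long rows is proved in \cite{TvW} by an inductive enumeration and an identity of Jensen, whereas we read it off from a product formula. Minimality is proved there by counting three families of coarsenings, whereas we use a one-step recurrence.

No result of \cite{TvW} is assumed. We do keep several of its ideas, namely the use of the product rule to rewrite differences, and the use of the lexicographically least term in the complete homogeneous basis. Other borrowings are noted where they occur. We do not reprove the two general ribbon operations of \cite[Section 3]{TvW}, which serve there as tools.

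The paper is arranged as follows. Section~\ref{sec:background} collects the classical facts that we use, and Section~\ref{sec:tools} gives two identities for differences of ribbons. The chains are established in Theorem~\ref{thm:chains} of Section~\ref{sec:chains}. The two necessary conditions are Theorem~\ref{thm:ends} of Section~\ref{sec:ends} and Theorem~\ref{thm:profile} of Section~\ref{sec:profile}. The last section also shows that there are no further chains in Corollary~\ref{cor:only}, and treats the minimal element in Theorem~\ref{thm:minimal}.

\section{Background}\label{sec:background}

\subsection{Compositions and ribbons}

For a composition $\alpha$ we write $|\alpha|$ for the sum of its parts, $\ell(\alpha)$ for their number, and $\alpha^*$ for its reversal. Exponents denote repeated parts. The concatenation of $\alpha$ and $\beta$ is written $\alpha\beta$, and $\alpha\odot\beta$ is obtained from it by merging the last part of $\alpha$ with the first part of $\beta$. A \emph{coarsening} of $\alpha$ is obtained by merging any number of pairs of adjacent parts, successively.

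We draw skew shapes in English notation. A \emph{ribbon} is a connected skew shape with no $2\times2$ square, and we identify it with the composition of its row lengths, read from bottom to top. By \eqref{eq:product} below, the direction of reading will not matter.

\subsection{Ribbon Schur functions}

The skew Schur function $s_D$ is the generating function for semistandard Young tableaux (SSYTs) of shape $D$. It is nonzero and \emph{Schur-positive}, that is, a nonnegative combination of Schur functions. We write $F\geq_s G$ if $F-G$ is Schur-positive, and $F>_sG$ if also $F\neq G$. The skew Schur function of the ribbon $\alpha$ is denoted by $r_\alpha$, with $r_\emptyset=1$.

We use the following classical facts, for which see \cite[Section 2]{BTvW} and \cite[Chapter 7]{EC2}. For nonempty $\alpha$ and $\beta$,
\begin{equation}\label{eq:product}
r_\alpha=r_{\alpha^*}\qquad\text{and}\qquad r_\alpha r_\beta=r_{\alpha\beta}+r_{\alpha\odot\beta}.
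\end{equation}
In terms of the complete homogeneous functions $h_\beta=h_{\beta_1}h_{\beta_2}\cdots$,
\begin{equation}\label{eq:coarse}
r_\alpha=\sum_{\beta\text{ a coarsening of }\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta .
\end{equation}
The \emph{Pieri rule} states that $h_ks_\mu$ is the sum of the $s_\nu$ for which $\nu/\mu$ is a horizontal strip of size $k$, meaning that $|\nu|=|\mu|+k$ and $\nu_1\geq\mu_1\geq\nu_2\geq\mu_2\geq\cdots$. For positive integers $i,j$ we set
\[
s_{i,j}=h_ih_j-h_{i+1}h_{j-1}.
\]
This is a Schur function when $i\geq j$. Also $s_{i,i+1}=0$, and $s_{i,j}=-s_{j-1,i+1}$ for $j\geq2$.

The \emph{least term} of a nonzero homogeneous symmetric function $F$ is the nonzero term $Ch_\lambda$ of its $h$-expansion for which the partition $\lambda$ is lexicographically least. We write $F\succ0$ if $C>0$. Since $h_\lambda$ is $s_\lambda$ plus lexicographically greater Schur functions, $C$ is also the coefficient of $s_\lambda$ in $F$. Hence
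\begin{equation}\label{eq:least}
F\succ 0\quad\text{implies that}\quad -F\text{ is not Schur-positive.}
\end{equation}
The property $F\succ0$ is preserved under sums in a fixed degree, and multiplying $F$ by $h_k$ multiplies its least term by $h_k$. By \eqref{eq:coarse}, the least term of $r_\alpha$ is $h_\alpha$.

\subsection{Equitable ribbons and box diagonal diagrams}\label{subsec:equitable}

Throughout the paper,
\[
a\geq1,\qquad b=a+1,\qquad c=a+b=2a+1 .
\]
Let $\cR(b^na^m)$ be the set of ribbons with $n$ \emph{long} rows of length $b$ and $m$ \emph{short} rows of length $a$. For $a\geq2$ these are \emph{equitable} ribbons in the sense of \cite{MvW}. We write $\alpha\geq_s\beta$ if $r_\alpha\geq_sr_\beta$, and obtain a poset by identifying ribbons with the same Schur function. For any nonempty $\eta$, expanding $h_br_\eta=r_\eta h_b$ by \eqref{eq:product} gives
\begin{equation}\label{eq:rotate}
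r_{b\eta}-r_{\eta b}=r_{\eta\odot b}-r_{b\odot\eta}.
\end{equation}

The \emph{box diagonal diagram} in a grid with $R$ rows and $S$ columns consists of the cells that the rising diagonal meets in their interior or their top left corner. McNamara and Pylyavskyy's conjecture predicts that for $R=n+m$ and $S=(a-1)R+n+1$ it is the unique maximal element of $\cR(b^na^m)$. For $i<R$, its $i$-th row runs from column $\lfloor (i-1)S/R\rfloor+1$ to column $\lfloor iS/R\rfloor+1$. So when $m\geq1$ its long rows are in the positions
\begin{equation}\label{eq:box}
\lceil tR/(n+1)\rceil,\qquad 1\leq t\leq n.
\end{equation}

\section{Two identities for ribbon differences}\label{sec:tools}

\subsection{Exchanging two rows}

Let $\theta$ be a ribbon, with cells numbered $1,\ldots,N$ from bottom left to top right. \emph{Step $i$} leads from cell $i$ to cell $i+1$ and is either horizontal or vertical. A filling $u_p\cdots u_q$ of the cells $p,\ldots,q$ is semistandard when $u_i\leq u_{i+1}$ at each horizontal step and $u_i>u_{i+1}$ at each vertical step. Let $r[p,q]$ be the generating function for such words.

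The next lemma is a $2\times2$ case of the Hamel-Goulden determinant \cite{HG}. We include a proof, which is the familiar exchange of tails \cite{GV}.

\begin{lemma}\label{lem:tails}
Suppose that step $1$ is horizontal and $2\leq k<N$. Then there is a skew shape $D$ with
\[
r[1,N]\,r[2,k]-r[1,k]\,r[2,N]=
\begin{cases}
\phantom{-}s_D&\text{if step $k$ is vertical,}\\
-s_D&\text{if step $k$ is horizontal.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The left side counts pairs of semistandard words $u=u_1u_2\cdots$ and $v=v_2v_3\cdots$, one ending at $k$ and the other at $N$, with sign $+$ when $u$ ends at $N$. Call $i\in\{1,\ldots,k\}$ a \emph{crossing} if both words stay semistandard when their letters of index greater than $i$ are exchanged. Exchanging at the first crossing is an involution that preserves weight and reverses sign. So only the pairs without a crossing contribute.

We claim that these are the pairs such that, for $1\leq i\leq k$,
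\begin{equation}\label{eq:nocross}
\begin{aligned}
&v_{i+1}\text{ exists and }v_{i+1}<u_i&&\text{if step $i$ is horizontal,}\\
&u_{i+1}\text{ exists and }v_i\leq u_{i+1}&&\text{if step $i$ is vertical.}
\end{aligned}
\end{equation}
Condition \eqref{eq:nocross} certainly prevents a crossing at $i$, and for $i=1$ nothing else can. Now let $i\geq2$ and suppose that \eqref{eq:nocross} holds at $i-1$. Then $v_i<u_{i-1}\leq u_i$ or $v_i<v_{i-1}\leq u_i$, so $v_i<u_i$. It follows that $u_{i+1}$ may follow $v_i$ if step $i$ is horizontal, and $v_{i+1}$ may follow $u_i$ if step $i$ is vertical. Thus only \eqref{eq:nocross} can prevent a crossing at $i$, and the claim follows by induction. In particular, \eqref{eq:nocross} at $i=k$ gives every remaining pair the stated sign.

Write $u$ in the cells of $\theta$, and $v$ in the copy of $\theta$ moved one unit up and one unit left. The occupied cells form a skew shape $D$: it is the region between the two ribbons that start at $u_1$, pass through $u_2\cdots u_k$ or $v_2\cdots v_k$, and finish along the longer word. A letter of $v$ is adjacent to a letter of $u$ in just two situations. At a horizontal step $v_{i+1}$ is directly above $u_i$, and at a vertical step $v_i$ is directly left of $u_{i+1}$. So \eqref{eq:nocross} says exactly that the filling is an SSYT of shape $D$.
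\end{proof}

\begin{proposition}\label{prop:exchange}
We have $r_{\delta ab\gamma}>_sr_{\delta ba\gamma}$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\gamma=\delta^*\eta$ with $\eta$ nonempty.
\item[(ii)] $\delta^*=\gamma\odot\eta$ with $\gamma$ and $\eta$ nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:product},
\[
r_{\delta ab\gamma}-r_{\delta ba\gamma}=r_{\delta a}r_{b\gamma}-r_{\delta b}r_{a\gamma}=r_{b\gamma}r_{a\delta^*}-r_{b\delta^*}r_{a\gamma}.
\]
In Case (i) apply Lemma~\ref{lem:tails} with $\theta=b\gamma$ and $k=b+|\delta|$, so that step $k$ is vertical. In Case (ii) apply it with $\theta=b\delta^*$ and $k=b+|\gamma|$, so that step $k$ is horizontal. Either way the difference is a skew Schur function.
\end{proof}

\begin{example}
For $a=1$, $\delta=\emptyset$ and $\gamma=1$, the shape $D$ is a $2\times2$ square, and $r_{121}-r_{211}=s_{2,2}$.
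\end{example}

\subsection{Moving a cell between the end rows}

Other ways of expanding such differences appear in \cite{KWvW,Tom}. The following one is immediate from \eqref{eq:coarse}.

\begin{lemma}\label{lem:move}
For $i\geq1$, $j\geq2$ and any composition $\gamma$,
\[
r_{i\gamma j}-r_{(i+1)\gamma(j-1)}=\sum_{\gamma=\rho\sigma\tau}(-1)^{\ell(\rho)+\ell(\tau)}\,r_\sigma\,s_{i+|\rho|,\,j+|\tau|},
\]
summed over all ways of cutting $\gamma$ into three possibly empty pieces.
\end{lemma}

\begin{proof}
Expand the left side by \eqref{eq:coarse}. The two coarsenings with one part cancel. Group the others by the piece $\rho$ merged into the first part and the piece $\tau$ merged into the last part, and apply \eqref{eq:coarse} to the remaining piece $\sigma$.
\end{proof}

\section{Chains of equitable ribbons}\label{sec:chains}

We now come to the main theorem, which is due to Tom and van Willigenburg \cite[Section 4]{TvW}.

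\begin{theorem}\label{thm:chains}
The posets $\cR(ba^m)$, $\cR(b^na)$, $\cR(b^2a^2)$ and $\cR(b^2a^3)$ are, respectively, the chains
\begin{gather}
a^{\lfloor m/2\rfloor}ba^{\lceil m/2\rceil}>_s\cdots>_saba^{m-1}>_sba^m,\label{ch:1}\\
ab^n>_sbab^{n-1}>_s\cdots>_sb^{\lfloor n/2\rfloor}ab^{\lceil n/2\rceil},\label{ch:2}\\
abba>_sbaba>_sbbaa>_sbaab,\label{ch:3}\\
ababa>_sabbaa>_sbabaa>_sbaaba>_sbbaaa>_sbaaab.\label{ch:4}
\end{gather}
\end{theorem}

\begin{remark}
By \eqref{eq:box}, the top of each chain is the box diagonal diagram, up to reversal. So McNamara and Pylyavskyy's prediction holds for these posets.
\end{remark}

Up to reversal, each list contains every ribbon of its poset. It therefore suffices to prove the displayed relations, which we do in two lemmas.

\begin{lemma}\label{lem:easy}
All relations in \eqref{ch:1} and \eqref{ch:2} hold, as do the first two in \eqref{ch:3} and the first three in \eqref{ch:4}.
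\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:exchange} as in the following table. The last line is $babaa>_sbaaba$ with both ribbons reversed.
\[
\begin{array}{l|c|c|c}
\text{relation}&\delta&\gamma&\text{case}\\\hline
\text{Chain \eqref{ch:1}},\ 1\leq i\leq m/2&a^{i-1}&a^{m-i}&\text{(i)}\\
\text{Chain \eqref{ch:2}},\ 1\leq i\leq n/2&b^{i-1}&b^{n-i}&\text{(i)}\\
abba>_sbaba&\emptyset&ba&\text{(i)}\\
baba>_sbbaa&b&a&\text{(ii)}\\
ababa>_sabbaa&ab&a&\text{(ii)}\\
abbaa>_sbabaa&\emptyset&baa&\text{(i)}\\
aabab>_sabaab&a&ab&\text{(i)}
\end{array}
\]
\end{proof}

\begin{lemma}\label{lem:hard}
The three differences
\[
P=r_{bbaa}-r_{baab},\qquad X=r_{bbaaa}-r_{baaab},\qquad Y=r_{baaba}-r_{bbaaa}
\]
are nonzero and Schur-positive.
\end{lemma}

\begin{proof}
\emph{The difference $P$.} By \eqref{eq:rotate} with $\eta=baa$, and then Lemma~\ref{lem:move},
\[
P=r_{cab}-r_{(c+1)aa}=h_as_{c,b}-s_{3a+1,b}-s_{c,c}.
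\]
By the Pieri rule, $P$ is the sum of the $s_\mu$ for which $\mu/(c,b)$ is a horizontal strip of size $a$, omitting $\mu=(3a+1,b)$ and $\mu=(c,c)$. It contains $s_{c,b,a}$, so $P>_s0$.

\medskip
\emph{The difference $X$.} In the same way, with $\eta=baaa$,
\begin{align*}
X&=r_{caab}-r_{(c+1)aaa}\\
&=r_{aa}s_{c,b}-h_as_{3a+1,b}-h_as_{c,c}+s_{4a+1,b}+s_{3a+1,c}+s_{c,3a+1}.
\end{align*}
Since $r_{aa}=h_a^2-h_{2a}$, this says that $X=h_aP-W$, where
\[
W=h_{2a}s_{c,b}-s_{4a+1,b}-s_{3a+1,c}+s_{3a,c+1}.
\]
By the Pieri rule $W$ is a sum of distinct Schur functions $s_\nu$, each with two or three rows. So it is enough to find each of them in $h_aP$.

If $\nu$ has three rows, then $\nu/(c,b)$ is a horizontal strip of size $2a$. Let $\mu$ be $(c,b)$ together with the leftmost $a$ cells of this strip. Then $\mu$ has three rows, so $s_\mu$ occurs in $P$, and $s_\nu$ occurs in $h_as_\mu$.

If $\nu$ has two rows, then $\nu=(4a+1-x,b+x)$ with $1\leq x\leq a+1$ and $x\neq a$. Moreover $a\geq2$, because $s_{3a,c+1}=0$ for $a=1$. Take $\mu=(3a,a+2)$. Then $s_\mu$ occurs in $P$, and $s_\nu$ occurs in $h_as_\mu$ because $\nu_1\geq3a\geq\nu_2\geq a+2$.

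Finally, $s_{c,b,a,a}$ occurs in $h_aP$ but not in $W$, so $X>_s0$.

\medskip
\emph{The difference $Y$.} Here $Y=r_{abaab}-r_{bbaaa}$, and Lemma~\ref{lem:move} with $i=a$, $\gamma=baa$ and $j=b$ gives
\begin{align*}
Y={}&r_{baa}s_{a,b}-r_{aa}s_{c,b}+h_as_{3a+1,b}-s_{4a+1,b}\\
&-r_{ba}s_{a,c}+h_as_{c,c}-s_{3a+1,c}+h_bs_{a,3a+1}-s_{c,3a+1}-s_{a,4a+2}.
\end{align*}
Substitute $s_{a,b}=0$, $r_{aa}=h_a^2-h_{2a}$ and $r_{ba}=h_ah_b-h_c$, and apply $s_{i,j}=-s_{j-1,i+1}$ to $s_{a,c}$ and to the last three terms. We obtain $Y=h_aA+B-C$, where
\begin{alignat*}{2}
A&=h_bs_{2a,b}-h_as_{c,b}+s_{c,c}&&=\sum_{y=2}^{b}s_{2a,\,2b-y,\,y},\\
B&=h_{2a}s_{c,b}-h_cs_{2a,b}-s_{3a+1,c}&&=\sum_{y=1}^{a}s_{3a+1-y,\,c,\,y},\\
C&=h_bs_{3a,b}-h_as_{3a+1,b}-s_{3a,c+1}&&=\sum_{y=1}^{b}s_{3a,\,2b-y,\,y}.
\end{alignat*}
The three sums come from a single observation. For $i\geq b$, the Pieri expansions of $h_{k+1}s_{i,b}$ and $h_ks_{i+1,b}$ run over the $\nu$ of size $i+b+k+1$ with
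\[
\nu_1\geq i\geq\nu_2\geq b\geq\nu_3\qquad\text{and}\qquad\nu_1\geq i+1\geq\nu_2\geq b\geq\nu_3,
\]
respectively. In their difference only the terms of the first with $\nu_1=i$ and the terms of the second with $\nu_2=i+1$ survive. Take $(i,k)=(2a,a)$, $(2a,2a)$ and $(3a,a)$ in turn. In each of $A$, $B$, $C$ the third term removes the surviving two-row shape, if there is one, and the three-row shapes are those listed.

The terms of $B$ and $C$ with $y=1$ are equal, so
\[
Y=\sum_{y=2}^{b}\bigl(h_as_{2a,\,2b-y,\,y}-s_{3a,\,2b-y,\,y}\bigr)+\sum_{y=2}^{a}s_{3a+1-y,\,c,\,y}.
\]
Each bracket is Schur-positive by the Pieri rule, and the one with $y=b$ contains $s_{2a,b,b,a}$. Hence $Y>_s0$.
\end{proof}

Lemmas~\ref{lem:easy} and \ref{lem:hard} together prove Theorem~\ref{thm:chains}.

\begin{example}
For $a=1$ these formulas give $P=s_{3,2,1}$, $X=s_{3,2,1,1}$ and $Y=s_{2,2,2,1}$.
\end{example}

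\section{Short rows at the ends}\label{sec:ends}

Let $SE(\alpha)$ count how many of the first and last rows of $\alpha$ are short. The first necessary condition \cite[Section 5]{TvW} is the following.

\begin{theorem}\label{thm:ends}
If $\alpha\geq_s\beta$ in $\cR(b^na^m)$, then $SE(\alpha)\geq SE(\beta)$.
\end{theorem}

\begin{proof}
We may assume that $m,n\geq1$. Put $R=n+m$, and note that $r_\alpha-r_\beta$ has nonnegative monomial coefficients.

Suppose that $a\geq2$, and count the SSYTs of shape $\alpha$ with entries in $\{1,2\}$. The columns of two cells are forced. The remaining cells can be filled in $\alpha_i$ ways if row $i$ is an end row, and in $\alpha_i-1$ ways otherwise. Hence
\[
r_\alpha(1,1,0,0,\ldots)=(a-1)^ma^n\cdot\frac{\alpha_1}{\alpha_1-1}\cdot\frac{\alpha_R}{\alpha_R-1}.
\]
This is a strictly increasing function of $SE(\alpha)$, since $\frac{a}{a-1}>\frac{b}{b-1}$.

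For $a=1$ we argue as in \cite{TvW}. The lexicographically greatest monomial of $r_\alpha$ comes from filling each column with $1,2,3,\ldots$. There are $n+1$ columns, and those with one cell correspond to the long end rows. So this monomial begins $x_1^{n+1}x_2^{n-1+SE(\alpha)}$. The greatest monomial of $r_\beta$ occurs in $r_\alpha$, and the result follows.
\end{proof}

\section{The spacing of long rows}\label{sec:profile}

The second necessary condition \cite[Section 6]{TvW} involves the gaps between long rows.

\begin{definition}
Write $\alpha\in\cR(b^na^m)$ as $a^{p_1}ba^{p_2}b\cdots ba^{p_{n+1}}$ with all $p_i\geq0$. The \emph{quasi-profile} of $\alpha$ is the sequence $q(\alpha)=(q_0(\alpha),q_1(\alpha),\ldots)$, where $q_j(\alpha)$ is the number of $i$ with $p_i=j$.
\end{definition}

\begin{theorem}\label{thm:profile}
If $\alpha\geq_s\beta$ in $\cR(b^na^m)$, then $q(\alpha)\leq_{lex}q(\beta)$.
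\end{theorem}

\begin{proof}
A coarsening of $\alpha$ has all parts at most $2a$ exactly when it arises by merging disjoint adjacent pairs $aa$. If there are $k$ pairs, its parts form the partition $\lambda^{(k)}=(2a)^kb^na^{m-2k}$. These partitions increase lexicographically with $k$, and precede those of all other coarsenings. Let $G_\alpha(x)$ be the polynomial in which the coefficient of $x^k$ is the coefficient of $h_{\lambda^{(k)}}$ in $r_\alpha$. By \eqref{eq:coarse},
\[
G_\alpha=F_{p_1}F_{p_2}\cdots F_{p_{n+1}},
\]
where $F_p$ counts the sets of disjoint adjacent pairs in $a^p$, with weight $-x$ for each pair. Thus $F_0=F_1=1$ and $F_p=F_{p-1}-xF_{p-2}$.

This is the matching polynomial of a path, which is a rescaled Chebyshev polynomial \cite{Godsil}. Explicitly, if $z=x+2x^2+\cdots$ is the power series with $x=z/(1+z)^2$, then
\[
F_p=\frac{1-z^{p+1}}{(1-z)(1+z)^p},
\]
since the right side has the same initial values and recurrence. As $\sum p_i=m$, we get
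\[
G_\alpha=\frac{\prod_{j\geq0}(1-z^{j+1})^{q_j(\alpha)}}{(1-z)^{n+1}(1+z)^m}.
\]
Now suppose that $q(\alpha)$ and $q(\beta)$ first differ at $j$, and that $d=q_j(\alpha)-q_j(\beta)>0$. Then $G_\beta-G_\alpha=dx^{j+1}+O(x^{j+2})$. So the least term of $r_\beta-r_\alpha$ is $dh_{\lambda^{(j+1)}}$, and $\alpha\not\geq_s\beta$ by \eqref{eq:least}.
\end{proof}

We can now complete the classification of chains, using the pairs found in \cite{TvW}.

\begin{corollary}\label{cor:only}
The poset $\cR(b^na^m)$ is a chain if and only if $n\leq1$, $m\leq1$, or $(n,m)\in\{(2,2),(2,3)\}$.
\end{corollary}

\begin{proof}
These cases are chains by Theorem~\ref{thm:chains}, or have a single element. Otherwise, either $n\geq3$ and $m\geq2$, or $n=2$ and $m\geq4$. In the first case take $\alpha=aabbb\gamma$ and $\beta=babab\gamma$ with $\gamma=b^{n-3}a^{m-2}$, so that $q_0(\alpha)>q_0(\beta)$. In the second take $\alpha=abba^{m-1}$ and $\beta=baaba^{m-2}$, so that $q_0(\alpha)=q_0(\beta)$ and $q_1(\alpha)>q_1(\beta)$. In both cases $SE(\alpha)>SE(\beta)$ and $q(\alpha)>_{lex}q(\beta)$. Hence $\alpha$ and $\beta$ are incomparable by Theorems~\ref{thm:ends} and \ref{thm:profile}.
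\end{proof}

\subsection{A minimal element}

We finish with the ribbon that was conjectured to be minimal in \cite{MvW} and proved to be so in \cite[Section 6.1]{TvW}.

\begin{theorem}\label{thm:minimal}
Let $\alpha=b^{\lceil n/2\rceil}a^mb^{\lfloor n/2\rfloor}$. If $\alpha\geq_s\beta$ in $\cR(b^na^m)$, then $\beta$ is $\alpha$ or $\alpha^*$. In particular, $\alpha$ is minimal.
\end{theorem}

\begin{proof}
We may assume that $m\geq1$. Theorem~\ref{thm:profile} gives $q_0(\beta)\geq q_0(\alpha)=n$, so the short rows of $\beta$ are consecutive. Up to reversal, $\beta=b^ia^mb^{n-i}$ with $i\leq\lfloor n/2\rfloor$. For $t\geq0$ and $u\geq t+2$, put
\[
\Delta(t,u)=r_{b^ta^mb^u}-r_{b^{t+1}a^mb^{u-1}}.
\]
If $i<\lfloor n/2\rfloor$, then $r_\beta-r_\alpha$ is the sum of the $\Delta(t,n-t)$ over $i\leq t<\lfloor n/2\rfloor$. By \eqref{eq:least}, this case is ruled out once we show that every $\Delta(t,u)\succ0$.

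By \eqref{eq:rotate}, $\Delta(t,u)=r_{b\odot\eta}-r_{\eta\odot b}$, where $\eta=b^ta^mb^{u-1}$. For $t=0$ this reads
\[
\Delta(0,u)=r_{ca^{m-1}b^{u-1}}-r_{a^mb^{u-2}(2b)}.
\]
Every term in the $h$-expansion of the second ribbon has a part at least $2b>c$. So the least term of $\Delta(0,u)$ is $h_ch_b^{u-1}h_a^{m-1}$.

For $t\geq1$, work modulo the ideal generated by the $h_k$ with $k>2b$. In \eqref{eq:coarse} a part $2b$ can then no longer be merged, so
\[
\Delta(t,u)=r_{(2b)b^{t-1}a^mb^{u-1}}-r_{b^ta^mb^{u-2}(2b)}\equiv h_{2b}\,\Delta(t-1,u-1).
\]
Hence $\Delta(t,u)\equiv h_{2b}^t\,\Delta(0,u-t)$. The least term of the right side is
\[
h_{2b}^t\,h_c\,h_b^{u-t-1}h_a^{m-1},
\]
which lexicographically precedes every $h_\lambda$ in the ideal. It is therefore the least term of $\Delta(t,u)$, and $\Delta(t,u)\succ0$.
\end{proof}

\end{document}
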